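\documentclass[prl,aps,twocolumn,final]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact mass and damping scales of the Higgs mode near quantum criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive closed formulas for a mass scale $M$ and a damping time $\tau$ of the Higgs mode in the relativistic $O(N)$ model near its quantum critical point in 2+1 dimensions. They require no expansion in $1/N$ or in the dimension, and no numerical analytic continuation. For $N=2$ they give $M/\Delta=1.73(1)$, where $\Delta$ is the gap on the disordered side, and a quality factor $1/M\tau=3.95(3)$. A sum rule then shows that the order parameter overshoots after a small quench, and that its line shape peaks at nonzero frequency, however close the system is to the transition.
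\end{abstract}

\maketitle

When a continuous symmetry is broken in a system with relativistic dynamics, the magnitude of the order parameter can vibrate. This amplitude, or Higgs, mode has been seen in superconductors~\cite{LV}, quantum magnets~\cite{Ruegg} and lattice bosons~\cite{Endres}.

The mode is damped by emission of Goldstone pairs. In 3+1 dimensions the relative damping vanishes at the quantum critical point (QCP)~\cite{Affleck}. In 2+1 dimensions it tends to a universal constant, and no small parameter decides whether the mode survives.

Gazit, Podolsky and Auerbach~\cite{GPA} addressed this by Monte Carlo simulation of the scalar susceptibility~\cite{PAA}. They found a universal peak at $m_H/\Delta=2.1(3)$ for $N=2$ and $2.2(3)$ for $N=3$. Its ratios of position to width were $2.4(10)$ and $2.2(10)$. Further simulations~\cite{Chen,GPAA,Lohofer}, the nonperturbative renormalization group (NPRG)~\cite{RD,RLD} and exact diagonalization~\cite{Nishiyama} place $m_H/\Delta$ between 2.1 and 3.3 for $N=2$, and between 2.2 and 2.7 for $N=3$. The two NPRG studies disagree on whether there is a resonance for $N=3$. All these results rely on numerical analytic continuation or on small clusters. The analytic results are expansions about $N=\infty$~\cite{PS} or about $D=4$ spacetime dimensions~\cite{KP}.

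It remains to find out whether the mass and damping can be calculated directly, at $D=3$ and at the physical values of $N$.

In this Letter we show that they can, if one uses the response of the order parameter to the tuning parameter. Both ends of this response are calculable. High frequencies define a mass $M$, and low frequencies define a delay $\tau$. Our key results are
\begin{align}
M^{1/\nu}&=4\pi\,\Gamma\!\left(\tfrac1\nu-1\right)\left|\cos\frac{\pi}{2\nu}\right|\frac{\lambda\,|g|}{\beta},
\label{eq:M}\\
\tau&=\frac{N-1}{16\,(1+\eta)\,\rho_s}.
\label{eq:tau}
\end{align}
Here $\nu,\beta,\eta$ are critical exponents, $\lambda$ is an operator product coefficient of the critical theory, $g$ is the normalized detuning, and $\rho_s$ is the stiffness. For a damped oscillator, $M$ is the natural frequency and $Q=1/M\tau$ is the quality factor.

For $N=2$ we evaluate $M/\Delta$ and $Q$ to better than one percent. We then show that these values are incompatible with overdamped relaxation. The same conclusion follows for $N=3$ with a smaller margin. The mass $M$ is defined differently from the peak position $m_H$, and we compare the two at the end.

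{\em Model --} We work at zero temperature, in the scaling limit of the $O(N)$ model of Ref.~\cite{GPA}, with unit velocity. The Euclidean action is
\be
S=S_*+g\int d^3x\,\E(x),
\ee
where $S_*$ is the Wilson--Fisher fixed point and $\E$ is the scaling part of $|\vec\phi|^2$. At $g=0$, with $r=|x|$,
\be
\av{\E(x)\E(0)}=\frac{1}{r^{2x_\E}},\quad
\E(x)\phi_a(0)=\frac{\lambda\,\phi_a(0)}{r^{x_\E}}+\dots
\ee
These relations fix the normalization of $g$ and define $\lambda>0$. The dimensions $x_\E$ and $x_\phi=(1+\eta)/2$ give
\be
y\equiv1/\nu=3-x_\E,\qquad \beta=\nu x_\phi,\qquad \theta\equiv3-2y.
\ee
The specific heat exponent is $\alpha=-\nu\theta$.

For $g<0$ the system is ordered, with $\Sigma=\av{\phi_1}\propto|g|^\beta$ and $\rho_s\propto|g|^\nu$. As in Ref.~\cite{GPA}, $\Delta$ is the gap at the opposite detuning.

We study the mixed susceptibility
\be
\chi_m(p)=\int d^3x\,e^{ip\cdot x}\av{\E(x)\phi_1(0)}_c .
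\ee
It is the off-diagonal entry of the matrix whose diagonal entries are the scalar and longitudinal susceptibilities. Its static value is known exactly (compare Ref.~\cite{DSC}):
\be
\chi_m(0)=-\partial\Sigma/\partial g=\beta\Sigma/|g| .
\label{eq:static}
\ee
We write $K(p)=\chi_m(p)/\chi_m(0)$. The retarded function at zero wave vector is obtained at $p=-i\omega+0^+$.

If $g$ is changed by a small step at $t=0$, the order parameter moves by $s(t)$ times its final shift, where
\be
\int_0^\infty dt\,e^{-pt}s(t)=K(p)/p .
\label{eq:step}
\ee
For a damped oscillator, $K^{-1}=1+\tau p+p^2/M^2$.

{\em Methods --} We use two standard tools, whose validity we assume.

The first is the operator product expansion (OPE) away from criticality~\cite{Zam}. Its coefficient functions are power series in $g$, and all nonanalytic dependence on $g$ sits in expectation values. It has been applied to static Ising correlators~\cite{Caselle}, to quantum critical response~\cite{WK,Lucas}, and, in a related form, to fast quenches~\cite{Quench}.

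In the product $\E\times\phi_a$ we need only operators that are $O(N)$ vectors and Lorentz scalars, and are not total derivatives. The lowest is $\phi_a$ itself. The equation of motion turns $|\vec\phi|^2\phi_a$ into a total derivative. The next operator is therefore $|\vec\phi|^4\phi_a$, whose dimension is near 5. Up to its contribution,
\be
\av{\E(x)\phi_1(0)}\simeq\frac{\Sigma}{r^{x_\E}}\Big[\lambda+\sum_{n\ge1}c_n\,(g r^{y})^n\Big],
\label{eq:OPE}
\ee
with pure numbers $c_n$. The symmetry-breaking expectation value is kept explicitly here. This differs from the singlet expansion of the conductivity, which was found to fail in the ordered phase~\cite{Lucas}. The Supplementary Material confirms Eq.~(\ref{eq:OPE}) in two solvable limits.

The second tool is the effective theory of the Goldstone modes~\cite{HL}, which governs the infrared singularities of the ordered phase~\cite{IR,PAA}. For a slowly varying $g(x)$ its Lagrangian and order parameter are
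\be
\mathcal L=f(g)+\tfrac12\rho_s(g)(\partial\vec n)^2+\dots,\quad
\vec\phi=\Sigma(g)\,\vec n+\dots,
\label{eq:EFT}
\ee
where $\vec n^{\,2}=1$. The only $O(N)$ invariant with one derivative on $g$ and one on $\vec n$ is $\partial_\mu g\,\vec n\cdot\partial_\mu\vec n$, which vanishes. The omitted terms are either independent of $\vec n$ or of higher order in derivatives.

{\em Results --} We begin with high frequencies. The disconnected term $\av{\E}\Sigma$ does not contribute at $p\neq0$. We transform Eq.~(\ref{eq:OPE}) using
\be
\int d^3x\,\frac{e^{ip\cdot x}}{r^{a}}=4\pi\,\Gamma(2-a)\sin\frac{\pi a}{2}\;p^{a-3},
\label{eq:FT}
\ee
continued analytically in $a$. The leading term is $\lambda F\Sigma\,p^{-y}$, with
\be
F=4\pi\,\Gamma(y-1)\sin\frac{\pi(y-1)}{2}.
\ee
On dividing by Eq.~(\ref{eq:static}), the unknown amplitude $\Sigma$ cancels:
\be
K(p)\simeq\sum_{n\ge0}a_n\Big(\frac Mp\Big)^{(n+1)y},\qquad a_0=1.
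\label{eq:high}
\ee
Here $M^y=\lambda F|g|/\beta$, which is Eq.~(\ref{eq:M}).

The $a_n$ are universal. They equal $(-1)^n$ both in mean field theory and at $N=\infty$. For $N=2$ the exponent $\theta=0.0227$ is small, and the Supplementary Material derives
\be
a_1=-\frac{8\pi^3\beta}{(\lambda F)^2}\,[1+O(\theta)]=-0.73\,[1+O(\theta)].
\label{eq:a1}
\ee
We use $a_1=-0.7(1)$ below.

We turn to low frequencies. The transverse components of $\vec n$ are $\pi_a/\sqrt{\rho_s}$, with $\av{\pi_a(x)\pi_b(0)}=\delta_{ab}/4\pi r$. Since $\E=\partial\mathcal L/\partial g$ and $\rho_s'/\rho_s=-\nu/|g|$, Eq.~(\ref{eq:EFT}) gives, up to constants,
\be
\E=-\frac{\nu}{2|g|}(\partial\vec\pi)^2+\dots,\qquad
\phi_1=-\frac{\Sigma}{2\rho_s}\vec\pi^{\,2}+\dots
\ee
Wick's theorem gives $\av{(\partial\vec\pi)^2(x)\,\vec\pi^{\,2}(0)}_c=(N-1)/8\pi^2r^4$. Hence, as $r\to\infty$,
\be
\av{\E(x)\phi_1(0)}_c\simeq\frac{(N-1)\,\nu\,\Sigma}{32\pi^2|g|\,\rho_s\,r^4}.
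\ee
Each further loop or derivative costs at least one power of $1/r$, so this coefficient is exact.

By Eq.~(\ref{eq:FT}), a tail $r^{-4}$ produces a term $-\pi^2p$. Therefore
\be
K(p)=1-\tau p+o(p),\qquad \tau=\frac{(N-1)\,\nu}{32\,\beta\,\rho_s}.
\label{eq:low}
\ee
With $2\beta=\nu(1+\eta)$ this is Eq.~(\ref{eq:tau}). Goldstone emission thus acts on the amplitude as an Ohmic friction of known strength.

It remains to express $g$ through $\Delta$. This is done with the universal ratio $R_\xi^+=(\alpha\,C_{\rm sing}\,\xi^3)^{1/3}$, where $C_{\rm sing}=-g^2f_{\rm sing}''(g)$ and $\xi$ refer to the disordered phase. The Supplementary Material shows that
\be
\frac M\Delta=P\Big(\frac\Delta\Lambda\Big)^{\nu\theta/2},\quad
P^{y}=\frac{\lambda F}{\beta}\left[\frac{(R_\xi^+)^3\,\Gamma(2+\theta)}{4\pi\nu}\right]^{1/2}.
\label{eq:ratio}
\ee
The universal scale $\Lambda$ is the effective threshold of the scalar continuum in the disordered phase, defined in Eq.~(\ref{eq:Lambda}). The true threshold is $2\Delta$, and three solvable cases give $\Lambda/\Delta=2$, $2.72$ and $2.93$.

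We allow $2\le\Lambda/\Delta\le5$. This range is an estimate, but for $N=2$ it hardly matters, because
\be
M/\Delta=1.746(5)\,(\Delta/\Lambda)^{0.0076}.
\ee
Even the range $1\le\Lambda/\Delta\le10$ would change $M$ by less than $\pm1\%$. Table~\ref{tab} lists the inputs and results. For the superfluid,
\be
M/\Delta=1.73(1),\qquad Q=1/M\tau=3.95(3).
\ee

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $N=1$ & $N=2$ & $N=3$\\ \hline
$x_\phi$ & 0.51815 & 0.51909 & 0.51894\\
$x_\E$ & 1.41263 & 1.5114 & 1.5949\\
$\lambda$ & 1.05185 & 0.68713 & 0.52426\\
$R_\xi^+$ & 0.2659(4) & 0.3562(10) & 0.424(3)\\
$\rho_s/\Delta$ & -- & 0.411(2) & 0.34--0.44\\ \hline
$M^{y}/|g|$ & 49.03 & 31.17 & 23.21\\
$P$ & 1.697(3) & 1.746(5) & 1.777(13)\\
$\nu\theta/2$ & $-0.055$ & 0.0076 & 0.068\\
$M/\Delta$ & 1.81(5) & 1.73(1) & 1.65(6)\\
$Q$ & -- & 3.95(3) & 2.0(4)
\end{tabular}
\end{ruledtabular}
\caption{Published inputs (top) and our results (bottom). Conformal data are from Refs.~\cite{Kos,O2,O3}, and their errors are negligible here. $R_\xi^+$ is from Refs.~\cite{Ising,Hasenbusch,Heis}. The stiffness is from Ref.~\cite{Hasenbusch} for $N=2$. For $N=3$ its range spans Monte Carlo~\cite{GPAA} and NPRG~\cite{Rancon} values. The errors in the last two rows include the range of $\Lambda$.}
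\label{tab}
\end{table}

{\em Real time response --} The commutator that determines $s(t)$ involves only invariant separations smaller than $t$. The OPE therefore gives the short-time response directly. From Eqs.~(\ref{eq:step}) and (\ref{eq:high}),
\be
s(t)\simeq\sum_{n\ge0}a_n\frac{(Mt)^{(n+1)y}}{\Gamma\big(1+(n+1)y\big)} .
\label{eq:short}
\ee
Equation~(\ref{eq:low}) constrains the whole time evolution. Taking $p\to0^+$ in $[1-K(p)]/p$ gives the sum rule
\be
\int_0^\infty dt\,[1-s(t)]=\tau .
\label{eq:sum}
\ee

Let $A=\int_0^\infty dt\,\max(s-1,0)$ be the area by which the order parameter overshoots its final value. Split Eq.~(\ref{eq:sum}) at any time $T$. The part with $t>T$ is at least $-A$, so
\be
A\ge I(T)-\tau,\qquad I(T)=\int_0^Tdt\,[1-s(t)] .
\label{eq:bound}
\ee
In words, if the initial rise uses up more than the total delay $\tau$, the excess must be returned by an overshoot.

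The bound needs only short times, where Eq.~(\ref{eq:short}) gives
\be
I(T)\simeq T\Big[1-\sum_{n\ge0}\frac{a_n(MT)^{(n+1)y}}{\Gamma\big(2+(n+1)y\big)}\Big].
\ee
For $N=2$ we have $M\tau=0.253(2)$. Already at $MT=0.4$,
\be
MI=0.369-0.001\,a_1+\dots>M\tau .
\ee
At this time the second term of Eq.~(\ref{eq:short}) is only $4\%$ of the first. To undo the inequality, $a_1$ would have to exceed $100$. The conclusion is therefore insensitive to the truncation: {\em the amplitude mode of the critical superfluid is not overdamped}.

A larger $T$ gives a better bound. At $MT=1$,
\be
MI=0.695-0.043\,a_1-0.004\,a_2-\dots
\ee
Estimating the remainder with $|a_n|\le1$ for $n\ge2$, we obtain
\be
A\ge0.47(1)/M\qquad(N=2).
\ee

For $N=3$, Table~\ref{tab} gives $0.43\le M\tau\le0.61$. At $MT=1$,
\be
MI=0.666-0.055\,a_1-0.006\,a_2-\dots
\ee
An overshoot follows over the whole range provided $a_1<0.9$, with the same estimate of the remainder. We have not calculated $a_1$ for $N=3$, but it is negative in every case where we know it. At $N=\infty$, by contrast, $Q=1$ and $s=1-e^{-Mt}$. There is then no overshoot, and Eq.~(\ref{eq:bound}) is saturated as $T\to\infty$.

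The same data constrain the line shape
\be
W(\omega)=\frac{{\rm Im}\,K(-i\omega)}{\omega}=\int_0^\infty dt\,[1-s(t)]\cos\omega t .
\ee
It obeys $W(0)=\tau$ and vanishes at large $\omega$. For an overdamped oscillator it decreases monotonically. Inverting the cosine transform gives
\begin{align}
B(T)&\equiv\int_0^Tdt\,\Big(1-\frac tT\Big)[1-s(t)]\nonumber\\
&=\frac2\pi\int_0^\infty d\omega\,\frac{1-\cos\omega T}{\omega^2T}\,W(\omega).
\end{align}
The last kernel is nonnegative and has unit integral, so $\max W\ge B(T)$. From Eq.~(\ref{eq:short}),
\be
B(T)\simeq T\Big[\frac12-\sum_{n\ge0}\frac{a_n(MT)^{(n+1)y}}{\Gamma\big(3+(n+1)y\big)}\Big].
\ee
For $N=2$ and $MT=1.5$ this gives $MB=0.510-0.043\,a_1-0.005\,a_2=0.54(1)$. Hence
\be
\max_\omega W(\omega)>2\,W(0)\qquad(N=2).
\ee
The line shape has a peak at nonzero frequency, more than twice as high as its value at $\omega=0$. Since $W$ is a scaling function, this holds at arbitrarily small $|g|$.

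{\em Discussion and Summary --} The mass $M$ has a simple spectral meaning. Let $\delta(\omega)$ be the phase of $K(-i\omega)$, that is, the lag of the order parameter behind the drive. Equation~(\ref{eq:high}) gives $\delta(\infty)=\pi/2\nu$ modulo $2\pi$, which is $134^\circ$ for $N=2$ and $126^\circ$ for $N=3$. The in-phase response thus reverses sign whenever $1/2\le\nu<1$.

If $K$ has no zeros for ${\rm Re}\,p>0$, its dispersion relation reads $\ln K=-\pi^{-1}\int d\delta(\omega)\ln(1+p^2/\omega^2)$. Comparing with Eq.~(\ref{eq:high}) at large $p$,
\be
\ln M=\frac{1}{\delta(\infty)}\int d\delta(\omega)\,\ln\omega .
\ee
So $M$ is the geometric mean of the frequencies over which the lag builds up. For a single sharp resonance it is the resonance frequency.

We can compare $M$ with the Higgs pole $\omega_H$ where the latter is known. In mean field theory and at $N=\infty$, $M=|\omega_H|$ exactly. In $D=4-\varepsilon$ the Supplementary Material gives $|\omega_H|/M=1+1.08\,\varepsilon/(N+8)$. For $N=1$ in $D=3$ the mode is a stable particle of mass $1.896(10)\Delta$~\cite{Ising}, and our value $1.81(5)\Delta$ lies $5\%$ below it. These cases suggest that $M$ slightly underestimates $|\omega_H|$.

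Our results do not locate the maximum $m_H$ of the scalar spectral function, and they do not prove that a complex pole exists. Likewise $Q$ is defined by the friction at low frequency, and it equals the ratio of peak position to width only for a narrow line. Both $M$ and $\tau$ are nevertheless measurable. They can be read from the response of the condensate to a small step in lattice depth, or from the two ends of $K(p)$ in imaginary-time Monte Carlo data.

In summary, we have obtained exact expressions for the mass and damping scales of the Higgs mode at the interacting fixed point in 2+1 dimensions. The survival of the mode was previously inferred from analytically continued data. For $N=2$, and less securely for $N=3$, it now follows from a sum rule, conformal data and static amplitude ratios.

\appendix

\section{Supplementary Material}

{\em Normalization of the detuning --} Let $\chi_+(p)$ be the connected $\E\E$ correlator for $g>0$, and let $\chi_c(p)$ be its critical form. Equation~(\ref{eq:FT}) with $a=3+\theta$ gives $\chi_c\propto p^\theta$. The reflection formula for $\Gamma$ then gives
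\be
\chi_c''(\omega)=A_c\,\omega^\theta,\qquad A_c=2\pi^2/\Gamma(2+\theta).
\ee
By the OPE, $\chi_+-\chi_c$ falls off at large $p$ as $p^{\theta-y}$ and $p^{\theta-x_\E}$. It therefore obeys an unsubtracted dispersion relation. For $\theta>0$,
\be
\chi_+(0)=\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\big[\chi_+''(\omega)-A_c\omega^\theta\big].
\ee
Define $\Lambda$ as the sharp threshold that carries the same weight as the true continuum:
\be
\int_0^\infty\frac{d\omega}{\omega}\big[\chi_+''(\omega)-A_c\omega^\theta\,\Theta(\omega-\Lambda)\big]=0 .
\label{eq:Lambda}
\ee
Then $\chi_+(0)=-2A_c\Lambda^\theta/\pi\theta$. For $\theta<0$ the same formula follows from the dispersion relation for $\chi_+$ alone.

Now $\chi_+(0)=-f_{\rm sing}''(g)$ and $\alpha=-\nu\theta$. We set $\xi=1/\Delta$, since the second-moment and exponential correlation lengths differ by less than $10^{-3}$~\cite{Ising,Heis}. The definition of $R_\xi^+$ becomes
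\be
(R_\xi^+)^3=\frac{4\pi\nu\,g^2\Lambda^\theta}{\Gamma(2+\theta)\,\Delta^3}.
\ee
Solving for $|g|$ and using $3-\theta=2y$ gives Eq.~(\ref{eq:ratio}).

The three solvable values of $\Lambda$ are as follows.

(i) For a free field in $D=3$, $\chi_+''/\chi_c''=\Theta(\omega-2\Delta)$, so $\Lambda=2\Delta$.

(ii) For $D\to4$ this ratio is $(1-4\Delta^2/\omega^2)^{1/2}$ above threshold. Equation~(\ref{eq:Lambda}) gives $\ln(\Lambda/2\Delta)=1-\ln2$, so $\Lambda=2.72\Delta$.

(iii) For $N=\infty$ in $D=3$, $\chi_c=-\pi^2p$ and $\chi_+=-\pi^3p/[2\arctan(p/2\Delta)]$. Their difference runs from $-\pi^3\Delta$ at $p=0$ to $-4\pi\Delta$ at $p=\infty$. The dispersion integral equals the total change, so $2\pi\Lambda=(\pi^3-4\pi)\Delta$ and $\Lambda=2.93\Delta$.

{\em The coefficient $a_1$ --} First-order conformal perturbation theory~\cite{Zam} gives
\be
c_1=-\int d^3x'\,\av{\phi_1|\E(x')\E(\hat e)|\phi_1}_* ,
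\ee
where $\hat e$ is a unit vector and power divergences are removed by analytic continuation. We look for terms that are singular as $\theta\to0$.

Near $x'=0$ the integrand behaves as $|x'|^{-x_\E}$, which is integrable. At large $|x'|$ its angular average contains the powers $|x'|^{-x_\E}$, $|x'|^{-x_\E-2}$ and smaller ones. None of these is close to $|x'|^{-3}$.

Near $x'=\hat e$, the identity in $\E\times\E$ contributes $|x'-\hat e|^{-3-\theta}$, and all other terms are integrable. Over a ball of radius $b$, the identity term integrates to $-4\pi b^{-\theta}/\theta$. Thus $c_1=4\pi/\theta+O(1)$.

The corresponding term in Eq.~(\ref{eq:OPE}) is $\Sigma\,c_1g\,r^{-\theta}$. By Eq.~(\ref{eq:FT}), $r^{-\theta}$ transforms to $2\pi^2\theta\,p^{-2y}[1+O(\theta)]$. The factor $\theta$ cancels the pole of $c_1$ and suppresses its unknown regular part. The contribution to $K$ is $-8\pi^3g^2p^{-2y}/\beta$. With $|g|=\beta M^y/\lambda F$ this gives Eq.~(\ref{eq:a1}).

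As a check, the same argument in general $D$ replaces $8\pi^3$ by $(2\pi)^D$. Near $D=4$ it applies at $N=4$, where $\theta$ vanishes to first order in $\varepsilon$. There $\beta=1/2$, $\lambda^2=1/2$ and $F=4\pi^2$. This gives $a_1=-1$, the correct mean field value.

{\em Large $N$ --} Take $\mathcal L=\frac12(\partial\vec\phi)^2+\frac12u(\vec\phi^{\,2}-c)$, with a Lagrange multiplier $u$. In the ordered phase $\rho_s=\Sigma^2=c-c_{\rm crit}$. The linearized saddle point equations are
\be
p^2\delta\phi_1=-\Sigma\,\delta u,\qquad
\delta c=2\Sigma\,\delta\phi_1-\frac{N}{8p}\,\delta u .
\ee
They give $K^{-1}=1+Np/16\rho_s$. This has the form of Eq.~(\ref{eq:high}), and it agrees with Eq.~(\ref{eq:tau}) and with the pole of Ref.~\cite{PS}.

At criticality $\av{uu}=-16p/N$, or $16/\pi^2Nr^4$ in position space. Hence $\E=\pi\sqrt N\,u/4$ and $|g|=2\rho_s/\pi\sqrt N$. With $\lambda=2/\pi\sqrt N$~\cite{Petkou}, $\beta=1/2$ and $F=2\pi^2$, Eq.~(\ref{eq:M}) gives $M=16\rho_s/N$, as it should.

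{\em One loop in $D=4-\varepsilon$ --} Take the potential $r_0\vec\phi^{\,2}/2+U(\vec\phi^{\,2})^2/8$. Set $m^2=U\Sigma^2$ and renormalize at the scale $m$. At the fixed point, $w\equiv U/32\pi^2=\varepsilon/[2(N+8)]$. The Goldstone and Higgs bubbles are
\be
b_0=2-\ln\frac{p^2}{m^2},\qquad b_m=2-\frac{2\,{\rm artanh}\,v}{v},
\ee
with $v=p/\sqrt{p^2+4m^2}$.

The inverse longitudinal propagator is $p^2+m^2-wm^2[(N-1)b_0+9b_m]$. The vertex of $\vec\phi^{\,2}$ acquires the factor $1-w[(N-1)b_0+3b_m]$. To first order in $w$,
\be
K^{-1}=1-6wb_m+\frac{p^2}{m^2}\big\{1+w[(N-1)b_0+3b_m]\big\}.
\ee

At large $p$, $b_m\simeq2-L-2(L+1)m^2/p^2$, with $L=\ln(p^2/m^2)$. The logarithms in the constant term cancel, as Eq.~(\ref{eq:high}) requires. What remains is
\be
K^{-1}\simeq(p/M)^y+1-18w,
\ee
with $y=2-2(N+2)w$ and $M^2=m^2[1-2(N+2)w]$. In particular $a_1=-1+9\varepsilon/(N+8)$.

At $p^2=-m^2$ we have $b_0=2+i\pi$ and $b_m=2-\pi/\sqrt3$. The zero of $K^{-1}$ is then at
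\be
\frac{\omega_H}{M}=1+\frac{3\sqrt3\,\pi-12-i\pi(N-1)}{4(N+8)}\,\varepsilon .
\ee

The tadpole equations in the two phases give $m^2=2|r_0|(1+6w)$ and $\Delta^2=|r_0|[1-(N+2)(1+\ln2)w]$. Expanding to first order and setting $\varepsilon=1$, we find $\omega_H/\Delta=1.74-0.11i$ for $N=2$ and $1.70-0.20i$ for $N=3$. These reproduce the values of Ref.~\cite{KP}.

\begin{thebibliography}{99}
\bibitem{LV} P. B. Littlewood and C. M. Varma, Phys. Rev. B {\bf 26}, 4883 (1982).
\bibitem{Ruegg} Ch. R\"uegg {\em et al.}, Phys. Rev. Lett. {\bf 100}, 205701 (2008).
\bibitem{Endres} M. Endres {\em et al.}, Nature {\bf 487}, 454 (2012).
\bibitem{Affleck} I. Affleck and G. F. Wellman, Phys. Rev. B {\bf 46}, 8934 (1992).
\bibitem{GPA} S. Gazit, D. Podolsky, and A. Auerbach, Phys. Rev. Lett. {\bf 110}, 140401 (2013).
\bibitem{PAA} D. Podolsky, A. Auerbach, and D. P. Arovas, Phys. Rev. B {\bf 84}, 174522 (2011).
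\bibitem{Chen} K. Chen, L. Liu, Y. Deng, L. Pollet, and N. Prokof'ev, Phys. Rev. Lett. {\bf 110}, 170403 (2013).
\bibitem{GPAA} S. Gazit, D. Podolsky, A. Auerbach, and D. P. Arovas, Phys. Rev. B {\bf 88}, 235108 (2013).
\bibitem{Lohofer} M. Loh\"ofer {\em et al.}, Phys. Rev. B {\bf 92}, 245137 (2015).
\bibitem{RD} A. Ran\c{c}on and N. Dupuis, Phys. Rev. B {\bf 89}, 180501(R) (2014).
\bibitem{RLD} F. Rose, F. L\'eonard, and N. Dupuis, Phys. Rev. B {\bf 91}, 224501 (2015).
\bibitem{Nishiyama} Y. Nishiyama, Nucl. Phys. B {\bf 897}, 555 (2015).
\bibitem{PS} D. Podolsky and S. Sachdev, Phys. Rev. B {\bf 86}, 054508 (2012).
\bibitem{KP} Y. T. Katan and D. Podolsky, Phys. Rev. B {\bf 91}, 075132 (2015).
\bibitem{DSC} G. Delfino, P. Simonetti, and J. L. Cardy, Phys. Lett. B {\bf 387}, 327 (1996).
\bibitem{Zam} Al. B. Zamolodchikov, Nucl. Phys. B {\bf 348}, 619 (1991); R. Guida and N. Magnoli, Nucl. Phys. B {\bf 471}, 361 (1996).
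\bibitem{Caselle} M. Caselle, G. Costagliola, and N. Magnoli, arXiv:1605.05133; A. Amoretti and N. Magnoli, arXiv:1705.03502. Both include the mixed spin--energy correlator.
\bibitem{WK} W. Witczak-Krempa, Phys. Rev. Lett. {\bf 114}, 177201 (2015).
\bibitem{Lucas} A. Lucas, S. Gazit, D. Podolsky, and W. Witczak-Krempa, Phys. Rev. Lett. {\bf 118}, 056601 (2017).
\bibitem{Quench} S. R. Das, D. A. Galante, and R. C. Myers, Phys. Rev. Lett. {\bf 112}, 171601 (2014); A. Dymarsky and M. Smolkin, JHEP 01 (2018) 112.
\bibitem{HL} P. Hasenfratz and H. Leutwyler, Nucl. Phys. B {\bf 343}, 241 (1990).
\bibitem{IR} S. Sachdev, Phys. Rev. B {\bf 59}, 14054 (1999); W. Zwerger, Phys. Rev. Lett. {\bf 92}, 027203 (2004).
\bibitem{Kos} F. Kos, D. Poland, D. Simmons-Duffin, and A. Vichi, arXiv:1603.04436.
\bibitem{O2} S. M. Chester {\em et al.}, arXiv:1912.03324.
\bibitem{O3} S. M. Chester {\em et al.}, arXiv:2011.14647.
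\bibitem{Ising} M. Campostrini, A. Pelissetto, P. Rossi, and E. Vicari, Phys. Rev. E {\bf 65}, 066127 (2002).
\bibitem{Hasenbusch} M. Hasenbusch, J. Stat. Mech. (2008) P12006.
\bibitem{Heis} M. Campostrini, M. Hasenbusch, A. Pelissetto, P. Rossi, and E. Vicari, Phys. Rev. B {\bf 65}, 144520 (2002).
\bibitem{Rancon} A. Ran\c{c}on, O. Kodio, N. Dupuis, and P. Lecheminant, Phys. Rev. E {\bf 88}, 012113 (2013).
\bibitem{Petkou} A. C. Petkou, Ann. Phys. (N.Y.) {\bf 249}, 180 (1996).
\end{thebibliography}

\end{document}
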